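\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newcommand\E{\mathbb{E}}

\title{On the number of essential arguments of degree-$d$ colorings of $n$-cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of the hypercube $Q_n$ has degree at most $d$ if the characteristic function of each color is a real polynomial of degree at most~$d$. We prove that such a coloring has at most $3\cdot2^{d-1}-2$ essential arguments, whatever the number of colors. For every~$d$, the bound is attained by perfect colorings. Krotov and Valyuzhenich obtained it by computer for perfect colorings of degree~$3$ and left open whether perfectness is needed. Our proof covers all degrees and all colorings, and uses no computer search.
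\end{abstract}

\section{Introduction}

We take $\{1,-1\}^n$ as the vertex set of the \emph{hypercube} $Q_n$; its edges join words at Hamming distance~$1$. A \emph{$k$-coloring} maps the vertices onto a set of $k$ colors, and its \emph{fibers} are the characteristic functions of the color classes. The \emph{degree} of a coloring is the largest degree of a fiber as a real multilinear polynomial. The $i$th argument is \emph{essential} if the ends of some edge of direction~$i$ have different colors. A coloring is \emph{perfect} if the color of a vertex determines how many neighbors of each color it has. These numbers form the \emph{quotient matrix}, whose smallest eigenvalue is $n-2d$ when the degree is~$d$.

The following is known about the number of essential arguments.
\begin{itemize}
\item For two colors, Nisan and Szegedy~\cite{NS} proved the bound $d\cdot2^{d-1}$. Chiarelli, Hatami, and Saks~\cite{CHS} obtained $6.614\cdot2^d$, and Wellens~\cite{Wel} obtained $4.394\cdot2^d$. Examples with $3\cdot2^{d-1}-2$ essential arguments are due to Carlet and Tarannikov~\cite{CT,Tar}; see also~\cite{CHS}. They are optimal for $d=3$~\cite{TK,Zve}. Filmus and Ihringer~\cite[Section~1.1]{FI} report a recently announced Lean-verified proof that they are optimal for all~$d$.
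\item For any number of colors, Krotov and Valyuzhenich~\cite{KV} classified the perfect colorings of degree at most~$3$. The completeness of their list rests on a computer-aided proof that these colorings have at most $10$ essential arguments~\cite[Proposition~2]{KV}. They left the same bound for non-perfect colorings open~\cite[Section~5]{KV}. More perfect colorings with exponentially many essential arguments were constructed in~\cite{Kro}.
\end{itemize}

Here we solve the problem for all degrees and all numbers of colors.

\begin{theorem}\label{th:main}
Let $d\ge1$. A coloring of $Q_n$ of degree at most~$d$, perfect or not, with any number of colors, has at most $3\cdot2^{d-1}-2$ essential arguments. The bound is attained by perfect colorings.
\end{theorem}

For $d=3$, this answers the question of~\cite{KV} and gives a computer-free proof of \cite[Proposition~2]{KV}. We claim no novelty for two colors. We have not seen the announced proof of that case and do not use it. Merging colors into two groups can destroy essential arguments, even in a perfect coloring (Remark~\ref{r:merge}). A random merging keeps each argument with probability at least $\frac12$, so in this way the sharp two-color bound gives only $3\cdot2^d-4$.

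Like~\cite{NS}, we count influences. From~\cite{CHS} we take the idea of averaging exponential weights of arguments over restrictions that lower the degree. Our weights also account for certain sets of arguments, called blocks; this bookkeeping was suggested by Tarsi's lemma on unsatisfiable formulas (see~\cite{AL}).

Section~\ref{s:bg} collects facts on supports and influences. Section~\ref{s:blocks} states a weighted form of Theorem~\ref{th:main} and describes a minimal counterexample, which is ruled out in Section~\ref{s:bound}. Section~\ref{s:constr} presents colorings that attain the bound.

\section{Background}\label{s:bg}

Every function $q:Q_n\to\mathbb R^k$ has a unique expansion $\sum_S\hat q(S)\prod_{i\in S}x_i$. The sets $S$ with $\hat q(S)\ne0$ are its \emph{monomials}. Densities and expectations refer to the uniform measure.

\subsection{Supports of low-degree functions}

A \emph{half} is a set given by one equation $x_a=\pm1$ or $x_a=\pm x_b$, $a\ne b$. A \emph{quarter} is a set given by fixing two arguments. The complement of a half is a half, and restricting to a half gives a function on $Q_{n-1}$ of no larger degree.

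The support of a nonzero function of degree at most $t$ has density at least $2^{-t}$ (see~\cite{NS}). Applying this on a complementary half, we get:
\begin{itemize}
\item[(*)] \emph{If the support does not lie in a half, and its part inside some half has density at least $2^{-t}$ in $Q_n$, then the whole support has density at least $3\cdot2^{-t-1}$.}
\end{itemize}
The next lemma is a real analogue of the gap above the minimum weight of Reed--Muller codes~\cite{KT}.

\begin{lemma}\label{l:supp}
Let $q\not\equiv0$ have degree at most $t$, and let its support lie in no half. Then the support has density at least $\frac58$ if $t=1$, and at least $3\cdot2^{-t-1}$ if $t\ge2$.
\end{lemma}
\begin{proof}
After applying a generic linear functional, $q$ is real-valued.

\emph{Case $t=1$.} If an affine function on $Q_3$ depends on all three arguments, its zeros are pairwise nonadjacent and coplanar. So there are at most three, and if there are three, they are the neighbors of one vertex. Hence an affine function with at least three essential arguments vanishes with probability at most~$\frac38$. For fewer arguments, note that any two vertices of $Q_2$ lie in a half.

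\emph{Case $t=2$.} Take a counterexample with the smallest $n$. All its arguments are essential, and $n\ge4$ because any two vertices of $Q_3$ lie in a half. One of the restrictions $x_n=\pm1$ has support of density less than $\frac38$, and by minimality this support lies in a half. So $q$ vanishes for some fixed value of three arguments, say $\alpha=(x_1,x_2,x_3)$. Therefore
$$q=c(\alpha)+\sum_{j>3}\ell_j(\alpha)x_j,$$
where $\deg c\le2$ and the $\ell_j$ are nonzero and affine. By~(*), no $\ell_j$ is supported in a half, so each is nonzero at five or more points of~$Q_3$. Each such point contributes at least $\frac1{16}$ to the density of the support of~$q$. Hence all $\ell_j$ have the same three zeros, and $c$ vanishes there too.

In suitable $\{0,1\}$-coordinates $y$ on $Q_3$, we now have
$$q=(1-y_1-y_2-y_3)(z-c_y),\qquad z=\sum_{j>3}a_jx_j,$$
with five relevant constants $c_y$. The condition $\deg c\le2$ reads
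\begin{equation}\label{eq:five}
c_{000}+2c_{111}=c_{110}+c_{101}+c_{011}.
\end{equation}
Since the density is less than $\frac38$, the five probabilities $\Pr[z=c_y]$ sum to more than~$2$. Thus $z$ has at most two arguments. If it has two, then $|a_4|=|a_5|$ and at least four $c_y$ are zero. By~\eqref{eq:five} all five are zero, and the support lies in the half $z\ne0$. If it has one, we may assume $z=x_4$, and then all $c_y$ are $\pm1$. By~\eqref{eq:five}, $c_y$ is constant or equals $\pm(2y_a-1)$ for some~$a$. Again the support lies in a half, a contradiction.

\emph{Case $t>2$.} We may assume $\deg q=t$. Adding arguments one by one, find a set $H$ such that the maximum of $|S\setminus H|$ over the monomials $S$ is $t-2$. For such an $S$, the coefficient of $\prod_{i\in S\setminus H}x_i$ is a nonzero function $q'$ of the arguments in $H$, of degree at most~$2$. Whenever $q'\ne0$, the conditional probability of $q\ne0$ is at least $2^{2-t}$. If $\Pr[q'\ne0]\ge\frac38$, we are done. Otherwise $q'$ is supported in a half, and (*) applies.
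\end{proof}

\begin{lemma}\label{l:gain}
Consider a nonempty finite family of nonzero functions $q$ on a cube, each with an integer label $t_q\ge\deg q$. Let $\Gamma(\alpha)$ be the minimum of $2^{t_q}$ over all $q$ with $q(\alpha)\ne0$, or $0$ if there is none. Then $\E\Gamma\ge1$. If the support of $\Gamma$ lies in no half, then $\E\Gamma\ge\frac54$ when all labels are at least~$1$, and $\E\Gamma\ge\frac32$ when all labels are at least~$2$.
\end{lemma}
\begin{proof}
Take $q$ with the smallest label $t$. Its support contributes at least $2^t\Pr[q\ne0]\ge1$ to $\E\Gamma$. If this support lies in no half, use Lemma~\ref{l:supp}. If it lies in a half, the first claim, applied on the complementary half, adds at least~$\frac12$.
\end{proof}

\subsection{Influences of arguments}

We identify the colors of a $k$-coloring $f$ with the standard basis vectors of~$\mathbb R^k$. Let $D_if$ be the derivative of $f$ in $x_i$, let $A_i$ be its support, and let $I_i$ be the density of $A_i$, the \emph{influence} of~$i$. Distinct arguments are \emph{neighbors} if they belong to a common monomial. Write $N(i)$ for the set of neighbors of $i$, and $N[i]=N(i)\cup\{i\}$. Membership in $A_i$ depends only on the arguments in $N(i)$. Let $\delta_i$ and $\delta_{ij}$ be the largest sizes of monomials containing $i$ and $\{i,j\}$, respectively. Put $\pi_S=2\|\hat f(S)\|^2$.

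\begin{lemma}\label{l:inf}
\begin{itemize}
\item[\rm(a)] $I_i=\sum_{S\ni i}\pi_S$, and $\sum_{S\ne\emptyset}\pi_S\le2(1-1/k)$.
\item[\rm(b)] If $j\notin N[i]$, then $A_i\cap A_j=\emptyset$.
\item[\rm(c)] If $j\in N(i)$, then $\sum_{S\ni i,j}\pi_S\ge2^{-\delta_{ij}}$ and $I_j\ge2^{1-\delta_{ij}}$.
\item[\rm(d)] For an essential argument $i$, the number $4^{\delta_i-1}I_i$ is an integer.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Use Parseval's identity, $\|D_if\|^2=\frac12$ on $A_i$, and $\|\E f\|^2\ge1/k$.

(b) Let $x^i$ denote $x$ with the $i$th sign changed. From $D_iD_jf\equiv0$ we get $f(x)+f(x^{ij})=f(x^i)+f(x^j)$. So $f(x)$ equals $f(x^i)$ or $f(x^j)$.

(c) The function $4D_iD_jf$ is nonzero with probability at least $2^{2-\delta_{ij}}$. Where it is nonzero, it is an integer vector with zero sum, hence of squared norm at least~$2$, and one of $x$, $x^i$ is in~$A_j$.

(d) In $\{0,1\}$-coordinates, $2D_if$ has integer coefficients and degree $\delta_i-1$. So for $S\ni i$, the vector $2^{\delta_i}\hat f(S)$ is integer. It has zero sum, hence even squared norm. Now use~(a).
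\end{proof}

\section{Colorings with blocks}\label{s:blocks}

Fix $d$. A \emph{system} consists of a nonconstant coloring $f$, all of whose arguments are essential, and a multiset of nonempty subsets of its set $E$ of arguments. These subsets are called \emph{blocks}. Every monomial $S$ of $f$ must satisfy
$$r(S):=|S|+(\text{the number of blocks meeting }S)\le d.$$
Informally, a block stands for duplicating its arguments and adding two arguments that select a copy.

The \emph{nodes} of a system are the singletons $\{i\}$ (\emph{leaves}), the blocks, and an extra copy of $E$ (the \emph{root}). They are ordered by inclusion. Among equal sets, the leaf is lowest, the root is highest, and the blocks are ordered linearly. A leaf or block $X$ has \emph{weight} $w(X)=2^{p-d}$, where $p$ is the number of blocks $C\succeq X$. The root has weight $2^{1-d}$. The \emph{weight} $W$ of the system is the sum over all nodes; it does not depend on the order of equal blocks.

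\begin{theorem}\label{th:w}
Every system has weight at most $\frac32$.
\end{theorem}

With no blocks, $W=(|E|+2)2^{-d}$. So Theorem~\ref{th:w} implies the bound in Theorem~\ref{th:main}.

\subsection{Restrictions}

When we fix some arguments, we delete them and all newly nonessential arguments from the nodes, and discard the empty nodes. Sets that become equal under any operation are ordered consistently with their former order. Thus no surviving node loses weight.

For $H\subseteq E$ and $\alpha\in\{1,-1\}^H$, let $f_\alpha$ be the corresponding restriction. For a node $X$, put
$$\Gamma_X(\alpha)=\min\{2^{d-r(S)}: S\text{ is a monomial of }f_\alpha,\ S\cap X\ne\emptyset\},$$
with $\Gamma_X(\alpha)=0$ if $X$ does not survive. For $S\subseteq E\setminus H$, the function $q_S(\alpha)=\widehat{f_\alpha}(S)$ is zero or has degree at most $d-r(S)$. So if $X\not\subseteq H$, then $\Gamma_X$ is of the form considered in Lemma~\ref{l:gain}, with labels $d-r(S)$.

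\begin{lemma}\label{l:restr}
If $f_\alpha$ is nonconstant, it is the coloring of a system of weight at least $\sum_Xw(X)\Gamma_X(\alpha)$.
\end{lemma}
\begin{proof}
Restrict the system. Add as blocks all nonempty sets $L_s=\{j:\Gamma_{\{j\}}(\alpha)\ge2^s\}$, $s=1,\ldots,\tau$, above any equal old blocks. A monomial $S$ meets at most $d-r(S)$ of them, so we get a system. A surviving leaf or block $X$ lies in $\log_2\Gamma_X(\alpha)$ new blocks. The new blocks and the root weigh together at least $(2+2+4+\dots+2^\tau)2^{-d}=2^{1-d}2^\tau$, which accounts for the term of the root.
\end{proof}

Let $T(a)$ be the total weight of the leaf $\{a\}$ and the blocks equal to it. If there are $h$ such blocks, then $T(a)=(3-2^{1-h})w(a)$.

\begin{lemma}\label{l:reduce}
If some $A_i$ lies in a half $x_a=\pm1$, then there is a system with fewer arguments and weight at least $W+T(a)$.
\end{lemma}
\begin{proof}
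Let $L_\pm$ consist of all $j$ such that $A_j$ lies in the half $x_a=\pm1$, and let $L=L_+\cup L_-$. For $j\in L$ we have $x_aD_jf=\pm D_jf$. So if a monomial $S$ meets $L$, then $S\cup\{a\}$ is a monomial.

We may therefore add $L$ to every block containing~$a$. No weight decreases. Each $j\in L$ enters at least $h$ new blocks and ends with weight at least $w(a)$, so it gains at least $(1-2^{-h})w(a)$.

Now let $W_\pm$ be the total weight of the nodes contained in $L_\pm$. Assume $W_+\ge W_-$, so that $L_+\ne\emptyset$. Fix $x_a=1$ and add the block $L_+$, above the nodes that were contained in $L_+$ and below the blocks that contained~$a$. This gives a system, because every remaining monomial $S$ meeting $L_+$ had $r(S)<r(S\cup\{a\})\le d$. We lose only the leaf $\{a\}$ and the nodes in~$L_-$. The weights of the nodes in $L_+$ at least double, and the new block weighs at least $2w(a)$. The total gain is at least
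$$w(a)+|L|(1-2^{-h})w(a)+W_+-W_-.$$
This is at least $T(a)$ if $|L|\ge2$. If $|L|=1$, the same holds because $W_+\ge w(a)$ and $W_-=0$.
\end{proof}

\subsection{A minimal counterexample}

Until the end of Section~\ref{s:bound}, suppose that Theorem~\ref{th:w} fails. Among the systems with $W>\frac32$, choose one with the fewest arguments, then with the smallest number $k$ of colors, and then with the largest~$W$. A system with one argument has $h\le d-1$ blocks and weight $3\cdot2^{h-d}\le\frac32$. So $|E|\ge2$, and by Lemma~\ref{l:inf}(b) every argument has a neighbor. By Lemma~\ref{l:restr},
\begin{equation}\label{eq:branch}
\sum_Xw(X)\Gamma_X(\alpha)\le\tfrac32\qquad\text{for all }\alpha,\text{ if }H\ne\emptyset.
\end{equation}

\begin{lemma}\label{l:min}
\begin{itemize}
\item[\rm(a)] Every $A_i$ meets every quarter.
\item[\rm(b)] Any two blocks are disjoint or nested.
\item[\rm(c)] Some argument $j$ has $I_j\le1/\binom k2$.
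\end{itemize}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{l:reduce}, no $A_j$ lies in a half $x_a=\pm1$. Suppose $A_i$ misses the quarter $x_a=\varepsilon$, $x_b=\varepsilon'$, where $T(b)\le T(a)$. Then $i\notin\{a,b\}$. Fix $x_b=\varepsilon'$. All other arguments stay essential, we lose at most $T(b)$, and $T(a)$ does not decrease. Now Lemma~\ref{l:reduce} regains $T(a)$ and gives a smaller counterexample.

(b) Otherwise replace two crossing blocks $C$, $C'$ by $C\cap C'$ and $C\cup C'$, placed above any equal blocks. No $r(S)$ increases, no other node loses weight, and $w(C\cap C')\ge2\max\{w(C),w(C')\}$. So $W$ increases.

(c) Merging two colors creates no monomials, so by the minimality of $k$ it makes some argument nonessential. Thus each pair of colors has a direction in which all bichromatic edges have exactly these colors. Suppose that $i$ and $j$ correspond to different pairs and $x\in A_i\cap A_j$. Then $f(x)$, $f(x^i)$, $f(x^j)$ are distinct, while $f(x^{ij})$ must equal both $f(x^i)$ and $f(x^j)$. Hence these $\binom k2$ sets $A_j$ are disjoint.
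\end{proof}

By~(a), no $A_j$ lies in a half. If $j\in X\setminus H$, the support of $\Gamma_X$ contains the projection of $A_j$, so it lies in no half either. We use this whenever we apply Lemma~\ref{l:gain}.

Call an argument $i$ \emph{flat} if some nonzero affine function of the arguments in $N(i)$ vanishes on~$A_i$. Put
$$(t,g)=(1,\tfrac54)\ \text{ if $i$ is flat},\qquad(t,g)=(2,\tfrac32)\ \text{ otherwise}.$$

\begin{lemma}\label{l:nbr}
Let $i$ be any argument and $H=N(i)$.
\begin{itemize}
\item[\rm(a)] If a nonempty subset $S$ of a monomial is disjoint from $N[i]$, then $r(S)\le d-t$.
\item[\rm(b)] Every node $X\not\subseteq N[i]$ satisfies $\E[\Gamma_X(\alpha)\,1_{\alpha\notin A_i}]\ge g$.
\item[\rm(c)] The nodes contained in $N[i]$ have total weight greater than $0.3$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Removing $N(i)$ from the monomial gives a set $S'\supseteq S$ disjoint from $N[i]$, with $q_{S'}\not\equiv0$. By Lemma~\ref{l:inf}(b), $q_{S'}$ vanishes on $A_i$. Hence $t\le\deg q_{S'}\le d-r(S)$.

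(b) If $\alpha\notin A_i$, then $f_\alpha$ does not depend on $x_i$. Apply Lemma~\ref{l:gain} to the nonzero $q_S$ with $S$ meeting $X$ and disjoint from $N[i]$. They vanish on $A_i$, and their supports cover the projection of $A_j$ for $j\in X\setminus N[i]$.

(c) By (b) and~\eqref{eq:branch}, the other nodes weigh at most $\frac32\cdot\frac45=1.2$.
\end{proof}

\section{The upper bound}\label{s:bound}

We first find an argument whose influence is small compared with its weight. Then we show that its neighbors are too light to satisfy~\eqref{eq:branch}.

\subsection{An argument of small influence}

Define $\kappa$ and $m$ by the following table; note that $\kappa\ge\frac43(1-1/k)$.
$$
\begin{array}{c|cccc}
k&2,3,4&5,6&7,8&\ge9\\\hline
\kappa&1&10/9&7/6&4/3\\
m&0&5&6&7
\end{array}
$$
By Lemma~\ref{l:min}(b), the nodes form a rooted tree. Let $B(X)$ be the total weight of the nodes strictly below $X$, and put
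$$P_i=\prod_{X\succ\{i\}}\Big(1+\frac{w(X)}{B(X)}\Big).$$
Induction on subtrees gives $\sum_iw(i)P_i=W>\frac32$. On the other hand, $\sum_iI_i/\delta_i\le\frac32\kappa$ by Lemma~\ref{l:inf}(a). So we can fix an argument $i$ with $I_i<\kappa\delta_iw(i)P_i$.

Let $C_1\prec\dots\prec C_{d-e}$ be the blocks containing $i$, so that $w(i)=2^{-e}$, and let $C_s=E$ for $s>d-e$. Put
$$M=2^e,\qquad\mu=MI_i,\qquad\delta=\delta_i,\qquad\omega=2^{e-\delta},\qquad P=P_i.$$
Then $2\le\delta\le e$, the number $\mu$ is a multiple of $2^{2-e}$ by Lemma~\ref{l:inf}(d), and
\begin{equation}\label{eq:poor}
\mu<\kappa\delta P.
\end{equation}

\emph{From now on, all weights are multiplied by $M$.} Thus $W>\frac32M$, $w(i)=1$, the block $C_s$ weighs $2^{1-s}$, and the nodes containing $i$ weigh $3$ in total.

The \emph{depth} of a node not containing $i$ is the number of blocks $C_s$ disjoint from it. A node of depth $h$ is contained in $C_{h+1}$. Such a node is \emph{near} if it is contained in $N(i)$, and \emph{far} otherwise. Let $u_h$ and $v_h$ be the total weights of the near and far nodes of depth~$h$. Write $u_{\ge s}$, $v_{\ge s}$ for their sums over $h\ge s$, and put
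$$o_s=u_{\ge s}+v_{\ge s},\qquad B_s=W-o_s-2^{2-s}.$$
Then $o_0=W-3$, and $B_s=B(C_s)$ for $1\le s\le d-e$. Moreover, $B_1=1+u_0+v_0$ is an integer, and $B_2\ge B_1+1$.

We have $P=\prod_{s\ge1}(1+2^{1-s}/B_s)$, where the factors with $s>d-e$ multiply to the factor of the root. Replacing $o_s$ by $o_2$ for $s>2$ and telescoping gives
\begin{equation}\label{eq:P}
P\le\Big(1+\frac1{B_1}\Big)\Big(1+\frac1{B_2}\Big)\le1+\frac2{B_1}.
\end{equation}

Many colors weaken~\eqref{eq:poor}, but they force weight at positive depth.

\begin{lemma}\label{l:colors}
If $1\le s\le m-e$, then $o_s>0.3M$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:min}(c), some $j$ has $I_j<2^{2-m}$. Every monomial meeting $C_s$ has size at most $e+s-1\le m-1$. By Lemma~\ref{l:inf}(c), $N[j]$ is disjoint from~$C_s$. Apply Lemma~\ref{l:nbr}(c) to~$j$.
\end{proof}

\subsection{Local inequalities}

Let $t$ and $g$ correspond to the chosen argument $i$. Put $\beta_h=(\frac32M-2^{t+1-h})/g$. Let $\Lambda=(e-3)\mu+4\omega$ if $i$ is flat, and $\Lambda=(e-1)\mu$ otherwise.

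\begin{lemma}\label{l:local}
\begin{itemize}
\item[\rm(a)] $\sum_h2^hu_h\le\Lambda$. If $i$ is flat, then $\delta\ge3$ and $\mu\ge3\omega$.
\item[\rm(b)] If $e\ge3$, then $\sum_hv_h/\beta_h\le1-\mu/M$.
\item[\rm(c)] If $s\ge2$, or if $s=1$ and $B_1\ge3$, then $v_{\ge s}\le o_s/g$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For a near node $X$, let $J_X$ be the sum of $M\pi_S$ over all $S$ containing $i$ and meeting~$X$. A monomial containing $i$ meets at most $e-1$ near nodes, so $\sum_XJ_X\le(e-1)\mu$. Let $X$ have depth $h$ and let $j\in X$. A monomial containing $i$ and $j$ meets all blocks containing $j$ and $h$ further blocks. By Lemma~\ref{l:inf}(c),
$$J_X\ge M2^{-\delta_{ij}}\ge2^hw(j)\ge2^hw(X).$$
This settles the non-flat case.

Now let a nonzero affine function $\ell$ vanish on $A_i$. By Lemma~\ref{l:min}(a) and the case $t=1$ in the proof of Lemma~\ref{l:supp}, $\ell$ has at least four essential arguments and $I_i\le\frac38$. Hence $\delta\ge3$, and Lemma~\ref{l:supp} gives $\mu\ge3\omega$. Let $a$ be an essential argument of~$\ell$. The set $A_i$ contains no edge of direction $a$, so $J_{\{a\}}=\mu/2$. Also $(x_a-\ell')D_if\equiv0$ for an affine $\ell'$ independent of $x_a$, which gives $D_if=(x_a+\ell')D_aD_if$. Thus $\delta_{ia}=\delta$, and the leaf $\{a\}$ contributes at most $\omega$ to $\sum2^hu_h$. Use this for four such arguments.

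(b) Let $H=N(i)$ and $\alpha\notin A_i$. Suppose some far node survives, and let $h$ be the smallest depth of such a node. The nodes containing both it and $i$ weigh $2^{1-h}$ in total, and each has $\Gamma\ge2^t$ by Lemma~\ref{l:nbr}(a). By~\eqref{eq:branch}, the sum of $w(X)\Gamma_X(\alpha)$ over the far nodes is at most $g\beta_h$. Since $\beta_h$ is positive and increasing in~$h$,
$$\sum_{X\text{ far}}\frac{w(X)\Gamma_X(\alpha)}{g\,\beta_{\mathrm{depth}(X)}}\le1.$$
Multiply by $1_{\alpha\notin A_i}$, take the expectation, and use Lemma~\ref{l:nbr}(b).

(c) We may assume $s\le d-e$. Remove the block $C_s$, and denote the quantities of the new system by $r'$, $w'$, $\Gamma'$. Take $H=N(i)\setminus C_s$. By Lemma~\ref{l:restr} and the choice of the counterexample (its maximal weight, if $H$ is empty),
\begin{equation}\label{eq:remove}
\sum_Xw'(X)\,\E\Gamma'_X\le W=B_s+2^{2-s}+o_s.
\end{equation}
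Let $S\ne\emptyset$ and $q_S\not\equiv0$. If $S$ meets $C_s$, its label $d-r'(S)$ exceeds $\deg q_S$. Otherwise the label is at least $t$, by Lemma~\ref{l:nbr}(a). So all labels are positive, and for $t=2$ the label $1$ occurs only with a constant $q_S$, in which case $\Gamma'_X\equiv2$ for every $X$ meeting~$S$. By Lemma~\ref{l:gain}, $\E\Gamma'_X\ge g$ for all $X\not\subseteq H$. In particular, the far nodes of depth at least $s$ contribute at least $gv_{\ge s}$ to~\eqref{eq:remove}.

It remains to show that the nodes below and above $C_s$ contribute at least $B_s+2^{2-s}$. Those below satisfy $w'\Gamma'=w\Gamma$ and contribute at least $B_s$. Those above weigh $2^{1-s}$ in total. If some argument of $C_s$ survives for every $\alpha$, they always have $\Gamma'\ge2$, and we are done. Otherwise all $q_S$ with $S$ meeting $C_s$ have a common zero, so the nonzero ones have positive labels $d-r(S)$. Then $\E\Gamma_X\ge\frac54$ for every $X$ below~$C_s$. The contribution is at least $\frac54(B_s+2^{1-s})$, which suffices because $B_s\ge3\cdot2^{1-s}$.
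\end{proof}

For $e\ge3$, we combine these inequalities in two ways. Put $\eta_s=1/\beta_{s-1}-1/\beta_s$; this sequence decreases. Adding (a) to $2\beta_1$ times (b) and summing by parts gives
$$\Lambda+2\beta_1\Big(1-\frac\mu M\Big)\ge2(W-3)-u_0+\sum_{s\ge2}\big(2^{s-1}u_{\ge s}-2\beta_1\eta_sv_{\ge s}\big).$$
Here $2\beta_1\eta_s\le\frac25$ in the non-flat case and $2\beta_1\eta_s\le\frac2{11}$ in the flat case. By (c) and $u_0\le B_1-1$,
\begin{equation}\label{eq:A}
\begin{aligned}
(e-3+\tfrac{16}{3M})\mu&>M+\tfrac13-B_1+0.4\,o_2&&\text{(non-flat)},\\
(e-5.4+\tfrac{3.2}M)\mu+4\omega&>0.6M-1.8-B_1+0.25\,o_2&&\text{(flat)}.
\end{aligned}
\end{equation}
Adding (a) to $\beta_0$ times (b) gives
$$\Lambda+\beta_0\Big(1-\frac\mu M\Big)\ge W-3+\sum_{s\ge1}\big(2^{s-1}u_{\ge s}-\beta_0\eta_sv_{\ge s}\big).$$
Put $\gamma_s=(2^{s-1}(g-1)-\beta_0\eta_s)/g$. These numbers are nonnegative, since $\beta_0\eta_1\le g-1$. If $B_1\ge3$, then (c) yields
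\begin{equation}\label{eq:B}
\begin{aligned}
(e-2+\tfrac{16}{3M})\mu&>\tfrac12M+\tfrac73+\textstyle\sum_{s\ge1}\gamma_so_s&&\text{(non-flat)},\\
(e-4.2+\tfrac{3.2}M)\mu+4\omega&>0.3M+0.2+\textstyle\sum_{s\ge1}\gamma_so_s&&\text{(flat)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{l:B}
We have $B_1\ge5$ if $e=3$, $B_1\ge8$ if $e=4$, and $B_1\ge17$ if $e\ge5$, with one exception. If $e=5$ and $i$ is flat, then either $\omega=1$ and $B_1\ge15$, or $\omega=2$ and $B_1\ge12$.
\end{lemma}
\begin{proof}
First let $i$ be flat and $e\le5$. Then $\omega\le2^{e-3}$. If $\omega=4$, then $\mu\ge12=4\delta$, contrary to \eqref{eq:poor} and~\eqref{eq:P}. The coefficient of $\mu$ in~\eqref{eq:A} is negative. Substituting $\mu\ge3\omega$ shows that $B_1$ exceeds $5$, $7.8-0.4\omega$, $17.4-3.1\omega$ for $e=3$, $4$, $5$, as required.

For the other cases, use $1+\frac1{B_2}=\frac W{W-1}+\frac{o_2}{B_2(W-1)}$ in \eqref{eq:poor} and~\eqref{eq:P} to get
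$$\mu<\frac{4e}{3M-2}\Big(M\Big(1+\frac1{B_1}\Big)+\frac23o_2\Big).$$
For $e\ge6$, each line of~\eqref{eq:A} implies $(e-4)\mu>0.6M-1.8-B_1+0.25\,o_2$: multiply the first by $\frac58$, and use $\omega\le\mu/3$ in the second. We obtain the following bounds on~$\mu$.
$$
\begin{array}{c|l|l|c}
e&\text{lower bound}&\text{upper bound}&\text{range of }B_1\\\hline
3&12.5-1.5B_1+0.6\,o_2&4.37(1+1/B_1)+0.37\,o_2&[1,4]\\
4&12.25-0.75B_1+0.3\,o_2&5.57(1+1/B_1)+0.24\,o_2&[1,7]\\
5&14.92-0.47B_1+0.18\,o_2&6.81(1+1/B_1)+0.15\,o_2&[1,16]\\
6&18.3-0.5B_1+0.125\,o_2&8.09(1+1/B_1)+0.09\,o_2&[1,16]
\end{array}
$$
In each row, the lower bound exceeds the upper bound at both ends of the range, hence on the whole range by convexity. This persists for $e>6$. Indeed, increasing $e$ by one multiplies the terms free of $o_2$ by at least $\frac43$ in the lower bound and at most $\frac76$ in the upper bound. For the coefficients of $o_2$, the factors are at least $\frac23$ and at most~$\frac7{12}$.
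\end{proof}

\subsection{Proof of Theorem~\ref{th:w}}

We reach a contradiction for every $e$. Upper bounds on $\mu$ come from $\mu<\kappa\delta(1+2/B_1)$ and Lemma~\ref{l:B}. Lower bounds come from \eqref{eq:B} and Lemma~\ref{l:colors}. Recall that $\mu$ is a multiple of $2^{2-e}$, and that $B_1$ is an integer greater than $\frac32M-2-o_1$.

\medskip\noindent\emph{Case $e=2$.}
A nonzero component of $D_if$ is affine with at most three values, so it has at most two essential arguments. Hence $A_i$ contains a quarter. By Lemmas \ref{l:inf}(b) and~\ref{l:min}(a), $N[i]=E$. Then all influences are at least $\frac12$ by Lemma~\ref{l:inf}(c), so $k=2$ by Lemma~\ref{l:min}(c). There are no far nodes, so $\sum u_h>3$, while $\sum2^hu_h\le\mu\le4$. Thus $\mu>3$ and $u_0>2$. But then $B_1\ge4$ and $\mu<3$.

\medskip\noindent\emph{Case $e=3$.}
If $i$ is flat, then $\omega=1$, and \eqref{eq:B} gives $4-0.8\mu>2.6$, contrary to $\mu\ge3$. Otherwise
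$$3.8+0.36\,o_2+0.78\,o_3<\mu<4.2\kappa.$$
\begin{itemize}
\item If $k\ge7$, then $o_2,o_3>2.4$, so $6.5<\mu<5.6$.
\item If $k\in\{5,6\}$, then $o_2>2.4$, so $4.6<\mu<4.7$, and $\mu$ is not a multiple of~$\frac12$.
\item If $k\le4$, then $\mu=4$. Now \eqref{eq:A} gives $B_1\ge6$, whence $\mu<4$.
\end{itemize}

\noindent\emph{Case $e=4$.}
If $i$ is flat, \eqref{eq:B} gives $4\omega>5$. So $\omega=2$, $\delta=3$, and $6\le\mu<5$. Otherwise
$$7\mu>31+0.6\,o_1+1.8\,o_2+3.9\,o_3,\qquad\mu<5\kappa.$$
\begin{itemize}
\item If $k\ge9$, then $o_1,o_2,o_3>4.8$, so $8.7<\mu<6.7$.
\item If $k\in\{7,8\}$, then $o_1,o_2>4.8$, so $6<\mu<5.9$.
\item If $k\le6$, then $\mu$ is one of $4.5$, $4.75$, $5$, $5.25$, $5.5$. From $o_1<(7\mu-31)/0.6$, we get that $B_1$ is at least $22$, $19$, $16$, $13$, $10$, respectively. So $\mu/(4P)$ exceeds $1$ in all five cases and is at least $\frac{10}9$ in the last three. By~\eqref{eq:poor}, $k\ge5$ and $\mu\le4.75$. Then $4.8<o_1<3.75$.
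\end{itemize}

\noindent\emph{Case $e=5$.}
Here $o_1>9.6$ if $k\ge7$, and $o_2>9.6$ if $k\ge9$. If $i$ is not flat, then
$$19\mu>110+1.6\,o_1+3.6\,o_2,\qquad\mu<\tfrac{95}{17}\kappa.$$
\begin{itemize}
\item If $k\ge9$, then $8.4<\mu<7.5$.
\item If $k\in\{7,8\}$, then $6.59<\mu<6.52$.
\item If $k\le6$, then $\mu<6.21$, so $o_1<5$ and $B_1\ge42$. Hence $5.78<\mu<5.83$, and $\mu$ is not a multiple of~$\frac18$.
\end{itemize}
If $i$ is flat, then $0.9\mu+4\omega>9.8+0.16\,o_1+0.38\,o_2$.
\begin{itemize}
\item If $\omega=1$, then $\mu<\frac{17}3\kappa$. We get $6.4<\mu<6.3$ for $k\le6$, and $8.1<\mu<7.6$ for $k\ge7$.
\item If $\omega=2$, then $\delta=4$ and $\mu<\frac{14}3\kappa$. We get $6\le\mu<5.5$ for $k\le8$, and $7.7<\mu<6.3$ for $k\ge9$.
\end{itemize}

\noindent\emph{Case $e=6$.}
We have $\mu/\delta<\frac43\cdot\frac{19}{17}<1.491$, so $\omega\le2$ if $i$ is flat. By~\eqref{eq:B}, $49\mu>412+3.6\,o_1$ in the non-flat case, and $1.85\mu+4\omega>19.4+0.18\,o_1$ in the flat case. Since $\delta=5$ when $\omega=2$, we always have
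$$\mu/\delta>1.23+0.012\,o_1.$$
Hence $o_1<22$, $B_1>72$, and $P<1.03$. For $k\le8$, this gives $1.23<\mu/\delta<1.21$. For $k\ge9$, we have $o_1>19.2$, so $1.46<\mu/\delta<1.38$.

\medskip\noindent\emph{Case $e\ge7$.}
Here $\mu<1.5e$. If $i$ is not flat, the left side of~\eqref{eq:B} is less than $1.5e(e-1)<\frac12M$. If $i$ is flat and $e=7$, then $\omega\le2$, and the left side is less than $38<0.3M$. If $i$ is flat and $e\ge8$, then $\omega\le\mu/3$, and the left side is less than $1.5e(e-2.8)<0.3M$. Each of these contradicts~\eqref{eq:B}. \qed

\section{Colorings attaining the bound}\label{s:constr}

The following constructions complete the proof of Theorem~\ref{th:main}. The $2$-coloring is that of~\cite{CT,Tar,CHS}, and the perfect $4$-coloring is an instance of \cite[Proposition~4]{KV}. We use the fact that a coloring is perfect if and only if the span of its fibers is invariant under the adjacency operator. Homogeneous multilinear polynomials are eigenfunctions of this operator.

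\begin{proposition}
For $2\le k\le2^{\lfloor d/2\rfloor+1}$, there is a $k$-coloring of degree $d$ with $3\cdot2^{d-1}-2$ essential arguments. If also $k\le4$, it can be chosen perfect.
\end{proposition}
\begin{proof}
Let $G_1(x)=x$ and
$$G_d(a,b,y,z)=\frac{a+b}2\,G_{d-1}(y)+\frac{a-b}2\,G_{d-1}(z),$$
where $y$ and $z$ are disjoint tuples of arguments. Then $G_d$ is $\pm1$-valued, homogeneous of degree $d$, and has $3\cdot2^{d-1}-2$ essential arguments. So it is a perfect $2$-coloring.

Unfolding the recursion $s=\lfloor d/2\rfloor$ times gives $G_d=\sum_{j=1}^{2^s}F_jR_j$. Here the $F_j$ are $\{0,\pm1\}$-valued of degree $s$, their supports partition the cube, and the $R_j$ are copies of $G_{d-s}$. The functions $(F_j^2\pm F_jR_j)/2$ are the fibers of a degree-$d$ refinement of $G_d$ with $2^{s+1}$ colors. Merging colors on which $G_d$ agrees gives every smaller $k\ge2$.

For $d\ge2$, the fibers of the $4$-coloring $(ab,G_d)$ have the same span as the eigenfunctions $1$, $ab$, $(1+ab)G_d$, $(1-ab)G_d$. Merging the two colors with $ab=-1$ removes the last of them. So both colorings are perfect.
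\end{proof}

\begin{remark}\label{r:merge}
Assign the pairs of colors $\{1,2\}$, $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ to the four values $p$ of $(x_1x_2x_3x_4,\,x_3x_4x_5x_6)$. Let the sign $x_1x_3x_5y_p$ choose a color from the pair, where the $y_p$ are four new arguments. Every fiber is a constant plus a homogeneous polynomial of degree~$4$, so this $3$-coloring of $Q_{10}$ is perfect. Merging any two colors makes some $y_p$ nonessential.
\end{remark}

\section{Conclusion}

The largest number of essential arguments of a degree-$d$ coloring is $3\cdot2^{d-1}-2$, both among perfect colorings and among all colorings. Equivalently, any family of Boolean functions of degree at most $d$ with disjoint sets of ones depends on at most this many arguments in total.

In particular, all colorings of degree at most~$3$ arise from colorings of $Q_{10}$ by adding or removing nonessential arguments, and those of degree at most~$4$ arise from colorings of~$Q_{22}$. We have not classified them. We have also not determined the maximum for colorings with exactly $k$ colors when $k>2^{\lfloor d/2\rfloor+1}$.

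\begin{thebibliography}{99}
\bibitem{AL} R.~Aharoni, N.~Linial. Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. \emph{J. Combin. Theory Ser.~A} 43:196--204, 1986.
\bibitem{CT} C.~Carlet, Yu.~Tarannikov. Covering sequences of Boolean functions and their cryptographic significance. \emph{Des. Codes Cryptogr.} 25:263--279, 2002.
\bibitem{CHS} J.~Chiarelli, P.~Hatami, M.~Saks. An asymptotically tight bound on the number of relevant variables in a bounded degree Boolean function. \emph{Combinatorica} 40:237--244, 2020.
\bibitem{FI} Y.~Filmus, F.~Ihringer. The structure of low degree Boolean functions on Grassmann graphs. arXiv:2612.11396, 2026.
\bibitem{KT} T.~Kasami, N.~Tokura. On the weight structure of Reed--Muller codes. \emph{IEEE Trans. Inf. Theory} 16:752--759, 1970.
\bibitem{Kro} D.~S.~Krotov. Low-degree colorings without non-essential arguments. arXiv:2412.04461.
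\bibitem{KV} D.~S.~Krotov, A.~A.~Valyuzhenich. On degree-$3$ and $(n-4)$-correlation-immune perfect colorings of $n$-cubes. \emph{Discrete Math.} 347(10):114138, 2024.
\bibitem{NS} N.~Nisan, M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity} 4:301--313, 1994.
\bibitem{Tar} Yu.~V.~Tarannikov. On correlation-immune and resilient Boolean functions. \emph{Mathematical Problems of Cybernetics} 11, 2002. In Russian.
\bibitem{TK} Yu.~Tarannikov, D.~Kirienko. Spectral anal\-y\-sis of high order correlation immune functions. Cryptology ePrint Archive, 2000.
\bibitem{Wel} J.~Wellens. Relationships between the number of inputs and other complexity measures of Boolean functions. \emph{Discrete Analysis} 2022:19.
\bibitem{Zve} A.~Zverev. On the structure of the spectrum support of Boolean functions. In \emph{Boolean Functions in Cryptology and Information Security}, IOS Press, 2008.
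\end{thebibliography}

\end{document}
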